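\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal{C}}
\let\le\leqslant
\let\ge\geqslant

\title{Long induced paths and forbidden patterns: Tight bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the chords of an $n$-vertex path avoid a fixed ordered graph $H$. How long an induced path must there be? Duron, Esperet, and Raymond proved that the answer is at least polylogarithmic exactly when $H$ is a \emph{constellation}, with the lower bound $(\log n)^{\Omega(1/(t\log^2t))}$ for a constellation of $t$ stars. We determine the answer up to a constant factor for every constellation. In particular, the optimal exponent for $t$ stars is $1/t$. For every other pattern, we show that the answer is either bounded or equal to
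\[\log\log n\cdot 2^{\Theta(\sqrt{\log\log\log\log n})}.\]

As consequences, we obtain bounds that are tight up to a constant factor for graphs of given treewidth and for graphs excluding $K_t$ as a minor or as a topological minor. The displayed formula also holds for degenerate graphs and for $K_{s,s}$-subgraph free graphs, where it improves both the lower and the upper bounds known.
\end{abstract}

\maketitle

\section{Introduction}

Which conditions force a graph with an $n$-vertex path to have a long induced path? Galvin, Rival, and Sands \cite{GRS} proved that it suffices to exclude $K_{s,s}$ as a subgraph. The best known lower bound in this case is $\Omega(\log\log n/\log\log\log n)$, by Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST}. For degenerate graphs, Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NOdM} proved the bound $\Omega(\log\log n)$ and asked for the optimal one. In the other direction, Cou\"etoux, Defrain, and Raymond \cite{CDR}, building on \cite{DR}, constructed 2-degenerate examples whose induced paths have order $O(\log\log n\cdot\log\log\log n)$. Polylogarithmic bounds hold in minor-closed classes \cite{ELM,HR}, and Duron and Jacob \cite{DJ} showed that the answer for planar graphs is $\Theta(\log n/\log\log n)$.

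Duron, Esperet, and Raymond \cite{I,II} placed these questions in a common setting. Order the vertices along the path, and let $g_H(n)$ be the order of an induced path that is guaranteed when the chords avoid the ordered graph $H$. The main theorem of \cite{II} states that
\[g_H(n)\ge(\log_r n)^{\Omega(1/(t\log^2t))}\]
if $H$ is a \emph{constellation} (a suitably ordered star forest) made of $t$ stars with $r$ leaves each, and that $g_H(n)=O((\log\log n)^2)$ if $H$ is not a constellation. For subgraphs of ordered half-graphs the general lower bound is $\Omega((\log\log\log n)^{1/3})$ \cite{I}, and it is asked in \cite{II} whether one logarithm can be removed.

We describe the growth of $g_H$ for every $H$. To each constellation we attach an integer, its \emph{rank} (Definition~\ref{def:rank}). For $d\ge1$, let
\[\lambda_{2d}(n)=(\log n)^{1/d}\qquad\text{and}\qquad\lambda_{2d+1}(n)=\Big(\frac{\log n}{\log\log n}\Big)^{1/d}.\]
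We write $\log^{(4)}n$ for $\log\log\log\log n$.

\begin{theorem}\label{th:main}
Let $H$ be an ordered graph with at least one edge.
\begin{enumerate}
\item If $H$ has rank $1$, that is, $H$ is a non-crossing matching, then $g_H(n)=\Theta(n^{1/d})$, where $d$ is the largest number of pairwise nested edges of $H$.
\item If $H$ is a constellation of rank $j\ge2$, then $g_H(n)=\Theta(\lambda_j(n))$.
\item If $H$ is a subgraph of an ordered half-graph but not a constellation, then
\[g_H(n)=\log\log n\cdot2^{\Theta(\sqrt{\log^{(4)}n})}.\]
\item Otherwise, $g_H(n)=\Theta(1)$.
\end{enumerate}
\end{theorem}

Item (4) is from \cite{I}, as is the polynomial growth in (1). The substance lies in (2) and (3). Item (3) answers the question of \cite{II}, and also rules out the natural guess $\Theta(\log\log n)$. In terms of $t$ and $r$ alone, we obtain the following.

\begin{theorem}\label{th:tr}
If $H$ is a constellation consisting of $t$ stars with $r$ leaves each, then $g_H(n)\ge\frac1{12}(\log_{r+1}n)^{1/t}$. For all $t\ge1$ and $r\ge2$, some such $H$ satisfies $g_H(n)=\Theta((\log n)^{1/t})$.
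\end{theorem}

For a class of graphs, let $f(n)$ be the largest $k$ such that every member with a path of order $n$ has an induced path of order $k$.

\begin{corollary}\label{cor:classes}
The function $f(n)$ is
\begin{enumerate}
\item $\Theta(\lambda_w(n))$ for graphs of treewidth at most $w$, where $w\ge2$;
\item $\Theta(\lambda_{t-2}(n))$ for graphs with no $K_t$-minor, where $t\ge4$;
\item $\Theta((\log n)^{1/\lfloor t/2\rfloor})$ for graphs with no $K_t$ topological minor, where $t\ge5$;
\item $\log\log n\cdot2^{\Theta(\sqrt{\log^{(4)}n})}$ for $d$-degenerate graphs, where $d\ge2$, and for $K_{s,s}$-subgraph free graphs, where $s\ge3$.
\end{enumerate}
\end{corollary}

The previous lower bounds had exponent about $1/w$ in (1) \cite{HR}, and $\Omega(1/(t\log^2t))$ in (2) and (3) \cite{II}. The upper bound in (1) for even $w$ is due to Esperet, Lemoine, and Maffray \cite{ELM}. Item (4) improves the bounds of \cite{NOdM}, \cite{HMST}, and \cite{CDR}.

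The closest earlier work on the polylogarithmic range is \cite{DJ}, where the functions $\lambda_j$ appear under another hypothesis, namely that the edges split into a given number of non-crossing sets. Our Lemma~\ref{lem:greedy} is a form of the ``good triples'' argument of that paper. The construction in Section~\ref{sec:templates} is a sparse variant of the recursion in \cite{ELM}. The one in Section~\ref{sec:upper} uses the trees with ribs of \cite{DR,II}, together with the idea from \cite{CDR} of listing the ribs by a word in which letters enclose one another.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains definitions and a greedy lemma. Constellations and excluded minors are treated in Section~\ref{sec:const}. The lower and upper bounds of Theorem~\ref{th:main}(3) are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:disc} says what remains open.

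\section{Preliminaries}\label{sec:prelim}

The \emph{order} of a path is its number of vertices, and logarithms are binary. Implicit constants may depend on the excluded pattern or the class.

\subsection*{Forbidden patterns}
Subgraphs of ordered graphs are required to respect the order. A \emph{traced graph} is an ordered graph $G$ in which consecutive vertices are adjacent. These edges form a Hamiltonian path $P$, and the other edges are \emph{chords}. We say that $G$ \emph{avoids} $H$ if $H$ is not a subgraph of $G-E(P)$. Then $g_H(n)$ is the largest $k$ such that every $n$-vertex traced graph avoiding $H$ has an induced path of order $k$. An interval of a traced graph is traced, so upper bounds only require examples with at least $n$ vertices.

The \emph{ordered half-graph of size $m$} has vertices $a_1<b_1<\dots<a_m<b_m$ and edges $a_ib_j$ for all $i\le j$.

\begin{lemma}\label{lem:greedy}
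Let $G$ be a traced graph with no increasing induced path of order $k+1$. Suppose that the vertices strictly between $x$ and $y$ are partitioned into $b^{2k}$ non-empty intervals, called parts. Then there are vertices $u,v$ and consecutive intervals $J_1,\dots,J_b$, each a union of parts, such that $x\le u<J_1<\dots<J_b<v\le y$ and every $J_i$ contains a neighbor of $u$ and a neighbor of $v$. Moreover, there is an increasing induced path from $x$ to $u$.
\end{lemma}

\begin{proof}
We maintain an interval $J$, an increasing induced path from $x$ to some $u<J$, and a decreasing induced path from $y$ to some $v>J$. We require that $u$ be the only vertex of the first path with a neighbor in $(u,\max J]$, and that $v$ be the only vertex of the second with a neighbor in $[\min J,v)$. Initially $u=x$, $v=y$, and $J=(x,y)$.

Cut $J$ into $b$ intervals with equally many parts. If these are not as required, then by symmetry one of them, $J'$, has no neighbor of $u$. The successor of $u$ then precedes $J'$. Extend the first path by the last neighbor of $u$ before $J'$, and replace $J$ by $J'$. The requirements still hold. This happens at most $2k-2$ times, so we never run out of parts.
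\end{proof}

\section{Constellations}\label{sec:const}

\subsection{Definitions and main properties}

A star is a \emph{right star} if its center precedes its leaves, and a \emph{left star} if its center follows them. An ordered graph is a \emph{constellation} if its non-trivial components are left or right stars that can be listed as $S_1,\dots,S_t$ so that
\begin{itemize}
\item[$(\star)$] for $i<j$, the center of $S_i$ precedes all of $S_j$ or follows all of $S_j$.
\end{itemize}
We allow isolated vertices, so subgraphs of constellations are constellations. We use the following recursive description from \cite{II}: a non-empty constellation without isolated vertices either has a center as its first or last vertex, or is a concatenation of two smaller constellations.

An ordered graph with $p$ vertices has $p+1$ \emph{gaps}, including the two outer ones. To \emph{insert} $H_2$ in $H_1$ is to place all of $H_2$ in one gap of $H_1$. Concatenation is a special case. A \emph{cap} of $H$ is obtained by choosing disjoint sets $X,Y$ of isolated vertices of $H$, and adding a new first vertex adjacent to $X$ and a new last vertex adjacent to $Y$.

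\begin{definition}\label{def:rank}
Let $\cC_0$ be the class of edgeless ordered graphs, and $\cC_1$ the class of non-crossing matchings (isolated vertices allowed). Let $\cC_{j+2}$ be the smallest class that contains the caps of the members of $\cC_j$ and is closed under subgraphs and insertions. The \emph{rank} of $H$ is the least $j$ with $H\in\cC_j$.
\end{definition}

We have $\cC_0\subseteq\cC_1\subseteq\cC_2$, and hence $\cC_j\subseteq\cC_{j+1}$ for all $j$.

\begin{lemma}\label{lem:rank}
The graphs of finite rank are the constellations. A constellation with $t$ stars has rank at most $2t$. For each $r\ge2$, equality holds for some constellation of $t$ stars with $r$ leaves each.
\end{lemma}

\begin{proof}
Insertions and caps preserve $(\star)$: list the stars of $H_1$ before those of $H_2$, and list the new stars of a cap first. The recursive description gives the converse and the bound $2t$.

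Let $H_t$ consist of centers $c_1<\dots<c_t$ followed by $r$ rounds of leaves, each round having one leaf of $c_1,\dots,c_t$ in this order. Clearly $H_1\notin\cC_1$. Suppose that $t\ge2$ and $H_t\in\cC_{2t-1}$. Any two stars of $H_t$ have crossing edges, so a copy of $H_t$ in an insertion lies within one of its two terms. Thus $H_t$ is a subgraph of a cap of a member of $\cC_{2t-3}$. The new left star of the cap contains no star of $H_t$, and the new right star contains at most one. Hence $H_{t-1}\in\cC_{2t-3}$, which is false by induction.
\end{proof}

\subsection{Lower bounds}

Let $N_k(H)$ be the least $N$ with the following property. Whenever a traced graph with no increasing induced path of order $k+1$ is partitioned into $N$ non-empty intervals (\emph{parts}), it contains a copy of $H$ in which every gap contains a whole part. The edges of such a copy are chords. So if a traced graph on $n$ vertices avoids $H$ and its longest induced path has order $k$, then $n<N_k(H)$.

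\begin{lemma}\label{lem:N}
The function $N_k$ is monotone under subgraphs, and:
\begin{enumerate}
\item[(a)] $N_k(H)\le2|V(H)|+1$ if $H$ is edgeless, and $N_k(K_2)\le k+3$;
\item[(b)] $N_k(H)\le N_k(H_1)N_k(H_2)$ if $H$ is an insertion of $H_2$ in $H_1$, and $N_k(H)\le N_k(H_1)+N_k(H_2)$ if $H$ is their concatenation;
\item[(c)] $N_k(H)\le\big((2q+1)N_k(H^0)\big)^{2k}+4$ if $H$ is a cap whose two new stars have $q$ leaves in total, and $H^0$ is $H$ without these stars.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity and the bounds for edgeless graphs and concatenations are immediate. For $K_2$, take a shortest increasing path from part $2$ to part $k+2$. It is induced, so one of its edges jumps over a part.

For an insertion, merge the parts into groups of $N_k(H_2)$. Find $H_1$ with a group in each gap, and then find $H_2$ in the appropriate group.

For (c), set aside two parts at each end and apply Lemma~\ref{lem:greedy} with $b=(2q+1)N_k(H^0)$. Merge $J_1,\dots,J_b$ into groups of $2q+1$, and find $H^0$ in their union with a group in each gap. Take $u$ and $v$ as the new centers. Within each group, choose the required leaves in the intervals $J_i$ of even index in the group, one leaf per interval. Every gap of the resulting copy contains a part.
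\end{proof}

For $k\ge2$, Lemma~\ref{lem:N} gives $\log N_k(H)=O(1)$ on $\cC_0$ and $\log N_k(H)=O(\log k)$ on $\cC_1$. Passing from $\cC_j$ to $\cC_{j+2}$ multiplies such a bound by $O(k)$. Hence $\log N_k(H)$ is $O(k^d)$ for $H\in\cC_{2d}$, and $O(k^d\log k)$ for $H\in\cC_{2d+1}$. Therefore
\begin{equation}\label{eq:lower}
g_H(n)=\Omega(\lambda_j(n))\qquad\text{for all }H\in\cC_j,\ j\ge2.
\end{equation}

\subsection{The construction}\label{sec:templates}

A \emph{template} is a traced graph together with a set of disjoint edges of $P$, called \emph{slots}. The ends of a slot meet no chord and are not ends of $P$. A template $B$ is \emph{closed} if a chord, its \emph{base}, joins the two ends of $P$.

To \emph{glue} $B$ on a slot, identify the base with the slot and put the other vertices of $B$ between the two ends of the slot. The slot becomes a chord. Let $B^{[1]}=B$, and obtain $B^{[i+1]}$ by gluing a copy of $B$ on each slot of $B^{[i]}$. The slots of $B^{[i+1]}$ are those of the new copies.

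From a template $F$ we build a closed template $F^+$ with the same slots. For each end $x$ of a slot, subdivide twice the other edge at $x$, so that moving away from the slot we meet $x,x^v,x^u$. Add two vertices $u'<u$ at the beginning and three vertices $y<v<v'$ at the end. Finally add the chords $u'v'$, $uy$, and all $ux^u$ and $vx^v$. We call $u$, $v$, and their later copies \emph{hubs}.

Fix $\ell\ge2$. Let $F_1$ be a path of order $2\ell+2$ with $\ell$ slots, and let $Z$ be a 6-cycle viewed as a closed template with two slots. Set
\[F_2=Z^{[\ell]}\qquad\text{and}\qquad F_{j+2}=(F_j^+)^{[\ell]}\quad(j\ge1).\]

\begin{lemma}\label{lem:F}
For every fixed $j\ge1$:
\begin{enumerate}
\item[(a)] $F_j$ has $2^{\ell^d}$ slots if $j=2d$, and $\ell^{\ell^d}$ slots if $j=2d+1$;
\item[(b)] $F_j-E(P)\in\cC_{j-1}$, and $F_j$ has treewidth at most $j$;
\item[(c)] the induced paths of $F_j$ have order $O(\ell)$.
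\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) holds because $B\mapsto B^{[\ell]}$ raises the number of slots to the power $\ell$.

For (b), the cases $j=1,2$ are clear. The chord graph of $F^+$ arises from that of $F$ by adding isolated vertices, taking a cap, and inserting the result in $K_2$. Gluing deletes two isolated vertices of the chord graph and makes an insertion. Moreover, $F^+-\{u,v\}$ is a subdivision of $F$ with a pendant vertex and a disjoint edge, and gluing is a clique-sum. Induction gives (b).

For (c), the copies of $B$ in $B^{[\ell]}$ form a tree of depth $\ell$, and they are glued along separating cliques. An induced path is therefore covered by at most $2\ell-1$ copies lying on a path of this tree, and it meets each of them in a subpath. In all but at most three copies, this subpath goes from the base to a slot. This settles $F_2$. Now let $B=F_j^+$.

Let $Q$ be an induced path of $B$ from the base to a slot. It contains $u$ or $v$ right after the base. Suppose that it contains both, and walk along $Q$ from $v$ towards $u$. The next vertex is $y$ or some $x^v$. In the second case the one after is $x^u$, since crossing the slot at $x$ would lead to another neighbor of $v$. As $y$ and $x^u$ are adjacent to $u$, the two hubs are at distance at most $3$ on $Q$. Next, $Q$ enters its final slot through some $x^v$. If $v\in Q$, then $x^v$ is next to $v$ on $Q$. Otherwise $x^v$ is preceded by $x^u$, which is next to $u$. Hence $Q$ has order at most $10$.

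Now let $Q$ be any induced path of $B$. Deleting $u',u,y,v,v'$ leaves at most six induced paths in the subdivision of $F_j$. Remove five vertices from both ends of such a path. The remaining vertices of $F_j$ form an induced path of $F_j$, because every subdivided edge has an end of degree 2 and at most four inner vertices. So $Q$ has order $O(\ell)$ by induction, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1) and (2)]
Let $H$ have rank $j\ge2$. By Lemma~\ref{lem:F}, $F_j$ avoids $H$, and it has at least $n$ vertices for some $\ell=O(\lambda_j(n))$. Together with \eqref{eq:lower}, this proves (2).

In (1), $H$ is a concatenation of isolated vertices and of edges in which matchings of smaller nesting depth are inserted. Lemma~\ref{lem:N} thus gives $N_k(H)=O(k^d)$. For the upper bound with $d\ge2$, let $B$ be $F_1$ with a base added, and glue $B^{[d-1]}$ on each slot of $F_1$. The result has $\ell^d$ slots, no $d$ nested chords, and only induced paths of order $O(d\ell)$. The case $d=1$ is trivial.
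\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tr}]
Let $\rho=\log(4r+2)\le3\log(r+1)$. We claim that $\log N_k(H)\le\rho\sum_{i=1}^t(2k)^i$. Indeed, if the first or last vertex of $H$ is the center of a star $S$, then Lemma~\ref{lem:N}(c) gives $\log N_k(H)\le2k(\rho+\log N_k(H-S))$. For a concatenation, use Lemma~\ref{lem:N}(b) and the superadditivity of the claimed bound in $t$. So $k=g_H(n)$ satisfies $\log n<6\log(r+1)\,(2k)^t$, which is the lower bound. Sharpness follows from Lemma~\ref{lem:rank} and Theorem~\ref{th:main}(2).
\end{proof}

\subsection{Application to excluded minors and topological minors}

\begin{proof}[Proof of Corollary~\ref{cor:classes}(1)--(3)]
Let $\widehat H$ be $H$ with all consecutive vertices made adjacent. A traced graph that does not avoid $H$ contains a subdivision of $\widehat H$.

We define $M_j\in\cC_j$ such that $\widehat M_j$ has a $K_{j+2}$-minor. Let $M_0$ be two isolated vertices, and let $M_1$ be an edge with an isolated vertex between its ends. To obtain $M_{j+2}$, insert two vertices after each vertex of $M_j$ and one vertex $z$ at the beginning, and take a cap with centers $u<v$. In each inserted pair, join one vertex to $u$ and the other to $v$. Also join $z$ to $v$. In $\widehat M_{j+2}$, contracting each pair into the vertex before it, and $z$ into $u$, gives $\widehat M_j$ with two universal vertices added. Now \eqref{eq:lower} gives the lower bound in (2), and hence in (1). The graphs $F_j$ give the upper bound in (1), and hence in (2).

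For (3), let $d=\lfloor t/2\rfloor\ge2$. Between the ends of an edge $ab$, insert the concatenation of three right stars with centers $s_1,s_2,s_3$ and last leaves $z_1,z_2,z_3$. Then take $d-1$ successive caps, which brings the number of centers to $2d+1$. We choose the other leaves as follows. For each pair of centers not contained in $\{s_1,s_2,s_3\}$, place two new consecutive leaves, one for each center. They go between $s_i$ and $z_i$ if $s_i$ is in the pair, and between $s_1$ and $z_1$ otherwise. The resulting $H$ lies in $\cC_{2d}$. In $\widehat H$, these pairs of leaves and the cycle $as_1z_1s_2z_2s_3z_3b$ give a subdivision of $K_{2d+1}$. So \eqref{eq:lower} gives the lower bound.

It remains to see that $F_{2d}$ has no subdivision of $K_t$. Vertices other than hubs have degree at most 3, and $t\ge\max(5,2d)$. It therefore suffices to exclude a subdivision of $K_{2d}$ whose branch vertices are hubs. Since $K_{2d}$ is 3-connected and gluing edges contain no hub, these branch vertices would lie in one copy of $F_{2d-2}^+$. Replacing excursions by gluing edges moves the whole subdivision into that copy. For $d=2$ this is impossible, as the copy has only two hubs. For $d>2$, deleting $u$ and $v$ leaves a subdivision of $K_{2d-2}$ of the same kind in a subdivision of $F_{2d-2}$, and we conclude by induction.
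\end{proof}

\section{Doubly logarithmic lower bounds}\label{sec:lower}

\begin{theorem}\label{th:lower}
There is $c>0$ such that the following holds for every $m$ and all large enough $n$. If the half-graph of size $m$ is not an ordered subgraph of an $n$-vertex traced graph $G$, then $G$ has an induced path of order at least $\log\log n\cdot2^{c\sqrt{\log^{(4)}n}}$.
\end{theorem}

In a half-graph of size $2m$, the vertices $a_1,b_2,a_3,b_4,\dots$ form a half-graph of size $m$ with no edge between consecutive vertices. The half-graph of size $2s$ also contains $K_{s,s}$, which a $(s-1)$-degenerate graph does not. So Theorem~\ref{th:lower} gives the lower bounds in Theorem~\ref{th:main}(3) and Corollary~\ref{cor:classes}(4).

Throughout the section, $k$ is the order of a longest induced path of $G$. We may assume that $k\le(\log\log n)^2$. As in \cite{NOdM}, we first search forwards and then backwards. The new point is that many backward paths can be combined, each being traversed twice in different branches of a tree.

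\subsection{Reduction to a tree}

Let $\Gamma$ be an ordered graph partitioned into $D$ non-empty intervals, called \emph{blocks}. Take a copy $\Gamma_\beta$ of $\Gamma$ for each $\beta\in\{0,1\}^{D-1}$. Identify the $i$-th blocks of $\Gamma_\beta$ and $\Gamma_{\beta'}$ whenever $\beta$ and $\beta'$ agree in their first $i-1$ digits. Call the result $\Gamma^*$. Its blocks form a binary tree.

\begin{lemma}\label{lem:tree}
There is a traced graph $\Gamma$ with $D=\lfloor(\log n)^{1/4}\rfloor$ blocks such that each vertex has neighbors in at most $m-1$ earlier blocks, and $\Gamma^*$ has no induced path of order $k+1$.
\end{lemma}

\begin{proof}
A \emph{$b$-tree of depth $D$} is a complete $b$-ary tree with $D$ nodes on each branch, whose nodes are disjoint increasing paths of $G$ of order at most $k$. We require that these paths appear in $G$ in depth-first order, and that the last vertex of each be adjacent to the first vertex of each of its children.

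Let $n_1=1$ and $n_D=(2b)^{2k}n_{D-1}+2$. Every interval of at least $n_D$ vertices contains a $b$-tree of depth $D$ starting at its first vertex $x$. Indeed, apply Lemma~\ref{lem:greedy} with $2b$ in place of $b$, and with parts of size $n_{D-1}$. Take the path from $x$ to $u$ as the root. Build the $i$-th subtree in $J_{2i-1}\cup J_{2i}$, starting from a neighbor of $u$ in $J_{2i-1}$.

Each branch induces a traced graph with $D$ blocks, and there are at most $2^{2(kD)^2}$ such graphs up to isomorphism. Put $q=k+1$, $b'=q^{4mq^2}$, and $b=2^{2(kD)^2}b'$. Then $n_D\le(4b)^{2kD}\le n$, so $G$ contains a $b$-tree of depth $D$. By the pigeonhole principle, applied from the leaves up, it contains a $b'$-tree whose branches all induce the same graph $\Gamma$.

Suppose that $z\in\Gamma$ has neighbors $a_1<\dots<a_m$ in distinct earlier blocks. Take the copies of the $a_i$ on the last branch. Let $b_i$ be the copy of $z$ on a branch that follows the last branch down to the block of $a_i$ and then takes the first child. These $2m$ vertices form an ordered half-graph, a contradiction.

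Finally, we show that any set $S$ of at most $q$ vertices in a subtree of $\Gamma^*$ embeds, as an induced subgraph, in the subtree at any node of the same depth in the $b'$-tree. Each vertex is sent to a copy of itself. We use induction from the leaves up. Let $S_1,S_2$ be the parts of $S$ in the two child subtrees, and embed each of them under each of the $b'$ children. We need children $i<i'$ with no edge between the copy of $S_1$ under $i$ and the copy of $S_2$ under $i'$. If there are none, color each pair $i<i'$ by an element of $S_1\times S_2$ giving such an edge. There are at most $q^2$ colors, so Ramsey's theorem gives $2m$ children spanning a single color $(a,a')$. Taking the copies of $a$ and $a'$ alternately gives an ordered half-graph of size $m$, a contradiction.
\end{proof}

\subsection{Routes}

We define a rooted spanning tree of $\Gamma$. Each vertex has a \emph{cell}, which is an interval ending at that vertex. The root is the last vertex, and its cell is $V(\Gamma)$. The children of $z$ are its neighbors $c_1<\dots<c_p$ in its cell. They cut the rest of that cell into intervals ending at $c_1,\dots,c_p$, and these are their cells. The only neighbor of $z$ in the cell of $c_i$ is $c_i$. Hence every path from the root is decreasing and induced, and has order at most $k$.

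Call a vertex \emph{big} if its cell contains a whole block. The big vertices form a subtree. The big children of a vertex lie in distinct blocks, so there are at most $m$ of them. If $z$ is the deepest vertex whose cell contains a given block, then this block contains $z$ or a child of $z$. So there are at least $D/m$ big vertices, and their subtree has at least $D/(mk)$ leaves.

Let $h_0$ be the largest height of a complete binary tree of which this subtree contains a rooted subdivision. At most one child of any vertex has a subdivision of height $h_0$ below it. Induction on the depth therefore bounds the number of leaves, and gives
\begin{equation}\label{eq:strahler}
\frac D{mk}\le\sum_{i\le h_0}\binom ki m^i\le\Big(\frac{emk}{h_0}\Big)^{h_0}.
\end{equation}
In particular, $h_0=\Omega(\log\log n/\log\log\log n)$. Let $T$ be the largest power of two with $T^4\le h_0/2$, and put
\[h=T^4,\qquad L=T^3/2,\qquad K=k/h.\]
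Let $\kappa$ be the power of two with $64mK\le\kappa<128mK$. Our goal is to prove
\begin{equation}\label{eq:goal}
\log\log T=O(\log^2\kappa),
\end{equation}
with an absolute constant. We may assume that $K\le h$.

Index the branch vertices of the subdivision by binary words $w$, so that the cell of $z_{w0}$ precedes that of $z_{w1}$. Then $z_{w0}$ is in an earlier block than $z_w$. Keep only the double steps $00$ and $10$, and rename them $0$ and $1$. We obtain big vertices $z_w$, for $|w|\le h$, such that both $z_{w0}$ and $z_{w1}$ are in earlier blocks than $z_w$.

For $x\in\{0,1\}^h$, the \emph{route} $R(x)$ is the path from the root to $z_x$. Its vertices after $z_{x_1\dots x_{i-1}}$, up to and including $z_{x_1\dots x_i}$, have \emph{depth} $i$ and \emph{level} $\lceil i/2L\rceil\le T$. The remaining initial vertices have depth and level $0$.

Let $S(w)$ be the cell of the child of $z_w$ that leads to $z_{w0}$. If $x_i=1$, write $S_i(x)=S(x_1\dots x_{i-1})$. For fixed $x$, these intervals are disjoint, appear in increasing order of $i$, and precede $R(x)$. We will use the following fact.
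\begin{itemize}
\item[$(\dagger)$] Given disjoint cells of big vertices, a vertex that follows all of them has neighbors in at most $2m$ of them.
\end{itemize}
Indeed, a block meets at most two such cells.

\subsection{Pendant paths}

\begin{lemma}\label{lem:pendant}
There are a route $R$ and a set $A\subseteq\{1,\dots,T\}$ of size $T/2$ such that the following holds. Each $j\in A$ has a path $E_j$ and a set $Z_j$ of at most $\kappa$ integers, and:
\begin{enumerate}
\item[(a)] $E_j$ is a final segment of a route and starts at level $j$. The paths $E_j$ lie in disjoint cells of big vertices, which appear in increasing order of $j$ and precede $R$.
\item[(b)] Between $1$ and $\kappa$ vertices of $R$ have a neighbor in $E_j$, and all these neighbors have level $j$.
\item[(c)] For $j<j'$, every vertex of $E_{j'}$ with a neighbor in $E_j$ has its level in $Z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
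Say that a depth $i$ with $x_i=1$ is \emph{heavy} for $x$ if more than $\kappa$ vertices of $R(x)$ have a neighbor in $S_i(x)$. By $(\dagger)$, at most $2mk/\kappa\le LT/16$ depths are heavy. A level is \emph{good} for $x$ if at most $L/8$ of its first $L$ depths are heavy. At least $T/2$ of the levels $1,\dots,T$ are good. So some set $A$ of $T/2$ levels is good for a proportion at least $2^{-T}$ of all $x$.

The \emph{density} of a family $X\subseteq\{0,1\}^h$ at a word $w$ is the proportion of the extensions of $w$ that lie in $X$. We treat the levels of $A$ in increasing order. Before treating $j$, we have a word $w$ of length at most $2L(j-1)$ and a family $X$ of extensions of $w$, with density at least $2^{-\delta}$ at $w$. We start with the empty word, the family just found, and $\delta=T$. Each step will shrink $X$ and increase $\delta$ by $2T$, so that always $\delta\le2T^2$.

Call an extension of $w$ \emph{rich} if $X$ has density at least $2^{-\delta-2}$ at it. Discard the members of $X$ that have a prefix which extends $w$ and is not rich. The minimal such prefixes have disjoint sets of extensions, so we lose density at most $2^{-\delta-2}$.

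Let $I$ be the set of the first $L$ depths of level $j$. Call $i\in I$ a \emph{fork} of $x$ if $x_i=1$ and $x_1\dots x_{i-1}0$ is rich. A remaining $x$ is determined by its forks and its digits outside $I$. Indeed, if $i\in I$ is not a fork, then $x_i=0$ exactly when $x_1\dots x_{i-1}0$ is rich. So the remaining words with at most $L/8$ forks have density at most
\[2^{-L}\sum_{i\le L/8}\binom Li\le2^{-0.45L}\le2^{-\delta-2}.\]
The others have density at least $2^{-\delta-1}$, and each has a fork $i$ that is not heavy.

Classify these words by $i$ and by the set of levels of the vertices of $R(x)$ with a neighbor in $S_i(x)$. There are at most $L2^{T+1}\le2^{2T-1}$ classes. Take the largest, and call its set of levels $Z_j$. By averaging, there is a word $w_j$ of length $i-1$ such that this class has density at least $2^{-\delta-2T}$ at $w_j1$. Let $X_j$ be the family $X$ with which this step started, and note that $w_j0$ is rich for $X_j$. Continue with the word $w_j1$ and the members of the class that extend it.

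At the end, choose $x$ in the final family and let $R=R(x)$. Fix $j\in A$. Since $w_j0$ is rich, it has at least $2^{L-2T^2-2}>2mk$ extensions $w'$ of length $2Lj$ that are prefixes of members of $X_j$. By $(\dagger)$, for one of them the cell of $z_{w'}$ contains no neighbor of $R$. Choose $x^j\in X_j$ extending this $w'$, and let $E_j=R(x^j)\cap S(w_j)$.

Item (a) is clear. The word $x$ and all $x^{j'}$ with $j'>j$ extend $w_j1$ and belong to the class chosen at step $j$. This gives (c) and the bound $\kappa$ in (b). The vertex $z_{w_j}\in R$ has a neighbor in $E_j$. Finally, the vertices of $E_j$ of level more than $j$ lie in the cell of $z_{w'}$, so they have no neighbor in $R$.
\end{proof}

An \emph{occurrence} of $j\in A$ is a vertex of $R$ with a neighbor in $E_j$. By $(\dagger)$, a vertex is an occurrence of at most $2m$ levels. The \emph{span} of $j$ in a subpath $R'$ of $R$ is the subpath from the first to the last occurrence of $j$ in $R'$.

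\begin{lemma}\label{lem:fold}
Let $\Lambda\ge1$ be an integer, and let $J\subseteq A\cap[1,T-\Lambda]$ have at least two elements. Suppose that $Z_j\cap[j',j'+\Lambda]=\emptyset$ for all $j<j'$ in $J$, and that the members of $J$ have non-empty, pairwise disjoint spans in some subpath $R'$ of $R$. Then $k\ge L\Lambda|J|$.
\end{lemma}

\begin{proof}
List $J$ as $j_1,\dots,j_q$ in the order of the spans. Follow $E_{j_t}$ until it first enters the block containing its branch vertex of depth $2L(j_t+\Lambda)$. Call this initial segment $E'_t$, and its last vertex $e_t$. Then $e_t$ has depth $2L(j_t+\Lambda)$, and the rest of $E'_t$ lies in later blocks than $e_t$. By Lemma~\ref{lem:pendant}(a), the $e_t$ lie in distinct blocks and $R$ lies in later blocks than all of them. By Lemma~\ref{lem:pendant}(c), there are no edges between distinct paths $E'_t$.

For $t<q$, let $R_t$ be the subpath of $R'$ from the end of the $t$-th span to the start of the next. Among $E'_1,\dots,E'_q$, it has neighbors exactly in $E'_t$ and $E'_{t+1}$. Let $Y_t$ be an induced path from $e_t$ to $e_{t+1}$ inside $E'_t\cup R_t\cup E'_{t+1}$. By Lemma~\ref{lem:pendant}(b), it contains all vertices of $E'_t$ of level more than $j_t$. There are at least $2L\Lambda$ of these.

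Choose any $\beta_1\in\{0,1\}^{D-1}$. For $1<t<q$, obtain $\beta_t$ from $\beta_{t-1}$ by changing digit $i$, where $e_t$ lies in block $i$. Place $Y_t$ in $\Gamma_{\beta_t}$. For $t<t'$, the graphs $\Gamma_{\beta_t}$ and $\Gamma_{\beta_{t'}}$ share exactly the blocks up to the earliest one that contains one of $e_{t+1},\dots,e_{t'}$. Any common vertex of the copies of $Y_t$ and $Y_{t'}$, or edge between them, involves a shared block.

The vertices of $Y_t$ in shared blocks lie in $E'_t\cup\{e_{t+1}\}$, and those of $Y_{t'}$ lie in $E'_{t'+1}\cup\{e_{t'}\}$. But $E'_i$ is disjoint from $Y_s$, with no edge between them, unless $i\in\{s,s+1\}$. Hence the only contact is the common end $e_{t+1}$ when $t'=t+1$. So the copies of $Y_1,\dots,Y_{q-1}$ form an induced path of $\Gamma^*$, and $k\ge2L\Lambda(q-1)\ge L\Lambda q$.
\end{proof}

\subsection{End of the proof}

\begin{lemma}\label{lem:halve}
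Let $M\ge2^{10}\kappa$ be a power of two with $T\ge2mM^{9\kappa}$. Suppose that at least $T/M$ levels of $A$ each have between $1$ and $\mu$ occurrences in a subpath $R'$ of $R$. Then at least $T/M^{9\kappa}$ levels of $A$ each have between $1$ and $\mu/2$ occurrences in some subpath of $R'$.
\end{lemma}

\begin{proof}
For each $j$, the numbers $z-j$ with $z\in Z_j$ meet at most half of the $2\kappa$ intervals $(T/M^{3c+3},T/M^{3c}]$, where $1\le c\le2\kappa$. So one of these intervals is missed for at least half of the given levels. Write it as $(\theta,2\Lambda]$. Then $2\Lambda=M^3\theta$ and $\theta\ge T/M^{9\kappa}\ge2m$. Discard the levels for which this interval is not missed, and those larger than $T-\Lambda$. At least $T/(4M)$ levels remain.

Repeat the following until no level remains. Select a level whose span in $R'$ ends first, and mark the last vertex of this span. Remove all levels whose span contains the marked vertex, and all levels within distance $\theta$ of the selected one. The selected levels form a set $J_0$. They have disjoint spans and pairwise differences larger than $\theta$. Put $q=T/(24M\theta)$.

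Suppose first that $|J_0|\ge q$. Cut $\{1,\dots,T\}$ into \emph{zones} of $\Lambda$ consecutive integers. Say that $j$ \emph{attacks} the zones that meet $[z-\Lambda,z]$ for some $z\in Z_j$ with $z>j+2\Lambda$. It attacks at most $2\kappa$ zones, and not its own. Pick each zone independently with probability $1/(4\kappa)$. Keep $j\in J_0$ if its zone is picked and no zone that it attacks is picked. This has probability at least $1/(8\kappa)$, so in some outcome the set $J$ of kept levels has size at least $q/(8\kappa)\ge2$.

Let $j<j'$ be in $J$ and let $z\in Z_j$. If $z\le j+\theta$, then $z<j'$. Otherwise $z>j+2\Lambda$, and $j'\notin[z-\Lambda,z]$ because the zone of $j'$ is picked. So Lemma~\ref{lem:fold} applies and gives
\[k\ge L\cdot\frac{M^3\theta}2\cdot\frac T{192\kappa M\theta}=\frac{hM^2}{768\kappa}>hM>k,\]
a contradiction.

Hence $|J_0|<q$. At most $3\theta q=T/(8M)$ levels were removed for being close to a selected one. So at least $T/(8M)$ spans contain a marked vertex, and some marked vertex $y$ lies in at least $3\theta$ spans. It is an occurrence of at most $2m\le\theta$ levels. Thus at least $2\theta$ levels occur on both sides of $y$ in $R'$. Each has at most $\mu/2$ occurrences on one of the two sides, and at least $\theta$ of them agree on the side.
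\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Apply Lemma~\ref{lem:halve} repeatedly, starting from $R'=R$, $\mu=\kappa$, and $M=2^{10}\kappa$. After $1+\log\kappa$ applications we would have $\mu<1$, which is absurd. So the hypothesis on $T$ fails at some point, and
\[T<2m\,(2^{10}\kappa)^{(9\kappa)^{1+\log\kappa}}.\]
This proves \eqref{eq:goal}. Since $\log\log T\sim\log^{(4)}n$, we get $K\ge2^{c'\sqrt{\log^{(4)}n}}$ for an absolute constant $c'>0$ and large $n$. As $h\le h_0\le32h$, inequality \eqref{eq:strahler} gives $\log\log n=O(h\log(emK))$. Therefore
\[k=Kh=\Omega\Big(\frac K{\log(emK)}\,\log\log n\Big),\]
and the theorem follows.
\end{proof}

\section{Doubly logarithmic upper bounds}\label{sec:upper}

\begin{theorem}\label{th:upper}
For every large $n$, there is a 2-degenerate traced graph on $n$ vertices whose chords form a constellation and whose induced paths have order at most $\log\log n\cdot2^{O(\sqrt{\log^{(4)}n})}$.
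\end{theorem}

Such a graph avoids every pattern that is not a constellation, and it has no $K_{3,3}$ subgraph. This gives the upper bounds in Theorem~\ref{th:main}(3) and Corollary~\ref{cor:classes}(4).

Let $h$ be the least power of two with $2^{2^{h-1}}\ge n$. Put $d=\lceil\sqrt{\log\log h}\,\rceil$ and $x=2^d$. We construct a graph with at least $n$ vertices whose induced paths have order $O(dx^3h)$.

\subsection{The construction}

\subsubsection*{A word}
Call $1,\dots,h$ \emph{labels}. The whole set of labels is a \emph{window}. For a window $I$ with $|I|>1$, put
\[\rho=2h/|I|\qquad\text{and}\qquad N=\min(\rho^x,|I|),\]
and cut $I$ into $N$ equal intervals $I_1<\dots<I_N$, which are also windows. A cut with $N=\rho^x$ replaces $\rho$ by $\rho^{x+1}$, and $2^{(x+1)^d}\ge2h$. So we reach singletons after at most $d$ successive cuts.

Let $\nu$ be the sequence $1,2,\dots,N,\dots,2,1$. Obtain $\omega$ from $\nu$ as follows. After the first occurrence of each $\tau$ with $1<\tau<N$, insert the \emph{detour}
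\[\tau-1,\dots,\tau-\beta,\dots,\tau-1,\tau,\qquad\text{where }\beta=\min(\tau-1,2\rho^a)\]
and $\rho^a$ is the largest power of $\rho$ dividing $\tau$. As $a<x$, the sequence $\omega$ has length at most $6xN$.

We define two \emph{$I$-words} $V(I)$ and $W(I)$. If $I$ is a singleton, both consist of its label. Otherwise, $V(I)$ is obtained from $\nu$ by replacing each $t$ by $V(I_t)$. The word $W(I)$ is obtained from $\omega$ by replacing the first occurrence of each $t$ by $W(I_t)$, and its other occurrences by $V(I_t)$. If at most $i$ cuts remain below $I$, induction gives $|V(I)|\le2^i|I|$ and $|W(I)|\le6x2^i|I|$. So $I$-words have length at most $6x^2|I|$.

Let $W=W(\{1,\dots,h\})$. Each $I$-word contains all labels of $I$, and the maximal factors of $W$ with labels in $I$ are $I$-words. The positions $p_j$ of the first occurrences of the labels $j$ satisfy $p_1<\dots<p_h<|W|$.

For labels $j<j'$, let $I(j,j')$ be the smallest window containing both.

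\begin{lemma}\label{lem:word}
Let $j<j'$ and $I=I(j,j')$, with $j\in I_t$ and $j'\in I_{t'}$. Put $t''=\min(N,t+2\rho(t'-t))$ and $Y=I_t\cup\dots\cup I_{t''}$.
\begin{enumerate}
\item[(a)] Each occurrence of $j'$ lies between two occurrences of $j$ that enclose only labels of $I_t\cup\dots\cup I_N$.
\item[(b)] A factor of $W$ that avoids $j$ and contains position $p_{j'}$ has all its labels in $Y$.
\item[(c)] A factor of $W$ that avoids $j$ and has all its labels in $Y$ has length $O(x^3h(t'-t)/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) holds because $\nu$ and $\omega$ start and end at 1 and move by steps $\pm1$.

For (b), let $\rho^a$ be the least power of $\rho$ that is at least $t'-t$, and let $\tau$ be the least multiple of $\rho^a$ that is at least $t'$. Then $\tau-t<2\rho^a\le2\rho(t'-t)$. If $\tau<N$, the detour at $\tau$ visits $t$. Otherwise the final return to 1 does. So the first occurrence of $t'$ in $\omega$ lies between two occurrences of $t$ that enclose no entry larger than $t''$.

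For (c), put $\Delta=t''-t$, and consider a factor of $\nu$ or $\omega$ with entries in $(t,t'']$. It has $O(\Delta)$ entries that come from $\nu$ or from incomplete detours. A complete detour in it has $\beta=2\rho^a\le\Delta$. For each $a$ there are at most $2\Delta/\rho^a$ of these, each of length $4\rho^a$. So the factor has length $O(x\Delta)$. A factor of $W$ as in (c) contains no complete $I_t$-word, so it meets $O(x\Delta)$ words of length at most $6x^2|I|/N$. Since $\rho|I|=2h$, the bound follows.
\end{proof}

\subsubsection*{A tree with ribs}
We define rooted trees $B_h,\dots,B_1$ in which each vertex has a \emph{position} in $W$. The \emph{label} of a vertex is the letter at its position. The root of $B_j$ is its \emph{source} and the leaves are its \emph{exits}; all of these have position $p_j$.

In $B_h$, the source has one child, at position $p_h+1$, and this child has two children. For $j<h$, the tree $B_j$ consists of:
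\begin{itemize}
\item a \emph{top path} with positions $p_j,p_j+1,\dots,p_{j+1}-1$, starting at the source;
\item a copy of $B_{j+1}$ attached below the top path;
\item a \emph{second copy} of $B_{j+1}$ attached below each exit of the first copy;
\item a \emph{bottom path} with positions $p_{j+1}-1,\dots,p_j$ attached below each exit of each second copy.
\end{itemize}
Thus $B_j$ has $2^{2^{h-j}}$ exits, and adjacent vertices have positions differing by at most 1.

The copies of $B_1,\dots,B_h$ in $B_1$ are called \emph{boxes}. We write $B(s)$ for the box with source $s$. The \emph{inside} of a box consists of its vertices other than its source and exits. A vertex with label $j$ that is not a source lies in a unique copy of $B_j$. Join it to the source of that copy by an edge, called a \emph{rib}. Let $\mathcal A$ be the resulting graph. The edges leaving $B(s)-s$ are of three kinds:
\begin{itemize}
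\item edges to $s$;
\item tree edges below the exits of $B(s)$;
\item ribs from the inside of $B(s)$ to sources of larger boxes containing $B(s)$.
\end{itemize}

\subsection{Paths in the tree with ribs}

A path of $\mathcal A$ is \emph{rib-induced} if it uses every rib with both ends on it. A source $s$ on such a path $Q$ is \emph{active} for $Q$ if $Q$ meets the inside of $B(s)$. A \emph{leading} source is an active source of smallest label. We call $Q$ \emph{passive} if it has no active source. The empty path is passive.

\begin{lemma}\label{lem:passive}
The positions of a passive path $Q$ form an interval, and each is taken at most nine times.
\end{lemma}

\begin{proof}
Every rib of $Q$ joins a source to one of its exits, which has the same position. So the positions form an interval.

Call a vertex $y$ \emph{hanging} if no strict ancestor of $y$ on $Q$ is the source of a box containing $y$. Then $Q$ can leave the subtree at $y$ only by the edge to the parent of $y$. So among pairwise incomparable hanging vertices, at most two have their subtree met by $Q$.

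Suppose that $Q$ meets the inside of a copy $B$ of $B_j$. Then no box containing $B$, including $B$ itself, has its source on $Q$. Hence $Q$ consists of strict descendants of the source of $B$. It follows that $Q$ meets the inside of no other copy of $B_j$. For $j<h$, the first vertices of the bottom paths of $B$ are hanging, and so are the sources of the second copies. So $Q$ meets at most two bottom paths of $B$ and at most three copies of $B_{j+1}$.

Finally, $Q$ contains at most two exits of any box. If the source of that box is on $Q$, this is because $Q$ is rib-induced. Otherwise, either the exits are hanging, or $Q$ contains the source of a larger box and so contains none of them. The bound follows.
\end{proof}

An \emph{$s$-tail} is a path $Q$ in $B(s)-s$ that meets the inside of $B(s)$ and is such that $sQ$ is a rib-induced path. Only its first vertex can have the label of $s$. The \emph{sides} of $s$ in a path are the two subpaths left by deleting $s$, each read away from $s$.

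\begin{lemma}\label{lem:sides}
Let $Q$ be a rib-induced path.
\begin{enumerate}
\item[(a)] If $s$ is a leading source of $Q$, then each side of $s$ is an $s$-tail or avoids the inside of $B(s)$. At least one side is an $s$-tail.
\item[(b)] Let $s$ be a leading source of $Q$, and let $Q'$ be a side that avoids the inside of $B(s)$. Then $Q'$ is passive, or $Q'=Q_1s'Q_2$, where $Q_2$ is an $s'$-tail and $Q_1$ is passive and avoids the inside of $B(s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No larger box containing $B(s)$ has its source on $Q$, since that source would be active with a smaller label. An exit of $B(s)$ on $Q$ must be next to $s$. So a side that meets the inside of $B(s)$ is contained in $B(s)-s$.

(b) We first make an observation. Let $s_1,s_2$ be sources on $Q$, with the label of $s_2$ at least that of $s_1$. If the subpath strictly between them is an $s_2$-tail, then it meets the inside of $B(s_1)$. Indeed, its last vertex $y$ is not an exit of $B(s_2)$, since the tail would then consist of $y$ alone. Also $s_1\notin B(s_2)$. So $ys_1$ is a rib from the inside of $B(s_2)$ to the source of a larger box.

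If $Q'$ is not passive, write $Q'=Q_1s'Q_2$ with $s'$ leading in $Q'$. By the observation, $Q_1$ is not an $s'$-tail. By (a), it avoids the inside of $B(s')$, and $Q_2$ is an $s'$-tail. A leading source of $Q_1$ would have a tail ending next to $s$ or next to $s'$, and the observation excludes both. So $Q_1$ is passive.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $Q$ be an $s$-tail, where $s$ has label $j$. Suppose that $Q$ has a vertex $s'$ with label $j'>j$, and let $I=I(j,j')$ and $j\in I_t$.
\begin{enumerate}
\item[(a)] All labels of $Q$ lie in $I_t\cup\dots\cup I_N$.
\item[(b)] If $s'$ is a source whose side towards $s$ in $Q$ is an $s'$-tail, then this side has no label larger than $j'$. In particular, it has no source and is passive.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call a position \emph{trapped} if it lies strictly between two consecutive occurrences of $j$ that enclose only labels of $I_t\cup\dots\cup I_N$. By Lemma~\ref{lem:word}(a), every occurrence of a label of $I$ larger than $j$ is trapped. From a trapped position, a tree edge leads to a trapped position or to the label $j$. A rib within $B(s)-s$ joins two vertices with the same label, which is larger than $j$. So such a rib also leads from a trapped position to a trapped position. The claim follows, as only the first vertex of $Q$ can have label $j$.

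(b) The first vertex of $Q$ lies in $B(s')-s'$ and is adjacent to $s$, so it has label $j$. Let $j'\in I_{t'}$, where $t'>t$. If the side had a label $j''>j'$, then $j''\in I$ by (a). Applying (a) to this $s'$-tail would put all its labels in $I_{t'}\cup\dots\cup I_N$, which does not contain $j$.
\end{proof}

\begin{lemma}\label{lem:short}
Every rib-induced path of $\mathcal A$ has order $O(dx^3h)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:passive}, passive paths have order $O(|W|)=O(x^2h)$. By Lemma~\ref{lem:sides}, it suffices to bound the order of an $s$-tail $Q$. Let $j$ be the label of $s$. If $Q$ is not passive, let $s_1$ be a leading source of $Q$. We apply Lemma~\ref{lem:sides} to $s_1$, and Lemma~\ref{lem:trap}(b) to any tail that points towards $s$.

Suppose first that the side of $s_1$ away from $s$ is an $s_1$-tail, and put $s'=s_1$. Then $Q$ has one of the following forms, where $Q'$ is an $s'$-tail.
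\begin{enumerate}
\item[(i)] $Q=Q_0s'Q'$, where $Q_0$ is passive and has no label larger than that of $s'$.
\item[(ii)] $Q=Q_1s'Q'$, where $Q_1$ is passive and avoids the inside of $B(s')$.
\item[(iii)] $Q=Q_0s_0Q_1s'Q'$, where $s_0$ is a source, $Q_0$ is non-empty, passive, and has no label larger than that of $s_0$, and $Q_1$ is passive and avoids the insides of $B(s_0)$ and $B(s')$.
\end{enumerate}
Otherwise, the side of $s_1$ towards $s$ is an $s_1$-tail. Then either $Q$ has form (iii) with $s_0=s_1$, or both sides of $s_1$ are passive and $Q$ has order $O(x^2h)$.

Consider the forms (i)--(iii). Let $j'>j$ be the label of $s'$, and use the notation of Lemma~\ref{lem:word}. We disregard the first vertex of $Q$, so that the label $j$ does not appear. The positions of $Q_1s'$ in (ii), and of $s_0Q_1s'$ in (iii), form an interval containing $p_{j'}$. By Lemma~\ref{lem:word}(b), their labels lie in $Y$. By Lemma~\ref{lem:trap}(a) and the upper bound on the labels of $Q_0$, these also lie in $Y$. Lemmas~\ref{lem:passive} and~\ref{lem:word}(c) now show that $Q$ has $O(x^3h(t'-t)/N)$ vertices before $Q'$.

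Repeat the argument with $Q'$. We obtain labels $j=j_1<j_2<\cdots$, and a final tail of order $O(x^2h)$. By Lemma~\ref{lem:trap}(a), the windows $I(j_i,j_{i+1})$ form a decreasing chain, so at most $d$ of them are distinct. For each such window, the corresponding differences $t'-t$ sum to at most $N$. The total is $O(dx^3h)$.
\end{proof}

\subsection{The traced graph}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
For each vertex $y$ of $B_1$, from the leaves up, we define a path $P_y$ with ends $y^-,y^+$, and we add the chord $y^-y^+$. A leaf is given one dummy child $z$, for which $P_z$ is the single edge $z^-z^+$.
\begin{itemize}
\item If $y$ is a source, with child $z$, let $P_y=y^-\,u_y\,P_z\,a_y\,v_y\,a'_y\,y^+$. Join $u_y$ to $a_y$ and $a'_y$.
\item Otherwise, let $ys$ be the rib at $y$. The path $P_y$ goes from $y^-$ to $y^+$ through the paths of the one or two children of $y$. Before, between, and after these paths we put a \emph{rail}, that is, a path on three new vertices. Join the ends of each rail to $u_s$, and its middle vertex to $v_s$.
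\end{itemize}
Let $G$ be the resulting graph, ordered along the path of the root. It has at least $n$ vertices. The \emph{core} of $y$ consists of the vertices created for $y$, other than $y^-$ and $y^+$.

The chords form disjoint stars, centered at the vertices $y^-$, $u_y$, and $v_y$. List them by increasing depth of $y$, and in this order for each $y$. Then $(\star)$ holds, so the chords form a constellation.

The graph $G$ is 2-degenerate. Indeed, dummy vertices have degree 2. Once the paths of the children of $y$ have been deleted, we can delete each rail of $y$ starting from a free end, or else $a_y,v_y,a'_y,u_y$ in this order, and then $y^-,y^+$. Each vertex has degree at most 2 when it is deleted.

Let $Q$ be an induced path of $G$ of order at least 10. Call a vertex of $Q$ \emph{inner} if it is not among the first three or the last three. We claim that two inner vertices are at distance at most 7 on $Q$ if they lie in the same core, or in the cores of the two ends of a rib.

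Fix a source $s$. Suppose that both $u_s$ and $v_s$ are on $Q$. Then $v_s$ has a neighbor on $Q$ that is not an end of $Q$. This neighbor is $a_s$, $a'_s$, or the middle of a rail, which is then followed by an end of that rail. In each case $u_s$ is within distance 3 of $v_s$ on $Q$.

Suppose that at least one of $u_s,v_s$ is on $Q$. Then every inner vertex of a rail attached to $s$ is within distance 2 on $Q$ of $u_s$ or $v_s$, since rail vertices have degree 3. Also, if $a_s$ or $a'_s$ is inner, then it is next to $u_s$ or $v_s$ on $Q$. This proves the claim for $s$ and its ribs in this case.

Suppose finally that neither $u_s$ nor $v_s$ is on $Q$. Then the core of $s$ has no inner vertex. A rail attached to $s$ that has an inner vertex is traversed entirely by $Q$, together with its two neighbors on $P$. Any two rails of one core have such neighbors in a common clique $\{z^-,z^+\}$. The claim follows.

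Consecutive inner core vertices of $Q$ are at distance at most 3 on $Q$, and they correspond to equal or adjacent vertices of $\mathcal A$. So they trace a walk in $\mathcal A$. Form a graph from the edges of this walk and all ribs between its vertices, and take a shortest path in it between the ends of the walk. This path is rib-induced. By the claim, each of its edges accounts for at most 17 steps along $Q$. Lemma~\ref{lem:short} therefore gives
\[|V(Q)|=O(dx^3h)=\log\log n\cdot2^{O(\sqrt{\log^{(4)}n})}.\]
The first $n$ vertices of $G$ induce the required graph.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{th:main} determines $g_H$ up to a constant factor except in case (3). There, our two bounds have different constants in the exponent, and we do not know whether
\[\frac{\log\big(g_H(n)/\log\log n\big)}{\sqrt{\log^{(4)}n}}\]
converges. The same gap remains for degenerate and $K_{s,s}$-subgraph free graphs.

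The lower bounds of Section~\ref{sec:const} produce increasing induced paths, whereas the paths built in Lemma~\ref{lem:fold} need not be increasing. It would be interesting to know whether the lower bound in Theorem~\ref{th:main}(3) also holds for increasing paths.

\end{document}
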